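\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{{\cal F}}
\newcommand{\Fmin}{{\cal F}_{\rm min}}
\newcommand{\Fre}{{\cal F}_{\rm react}}
\newcommand{\Sr}{\Sigma_{\rm r}}
\newcommand{\Spr}{\Sigma_{\rm p}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\thispagestyle{plain}
\noindent
{\Large Dividing Surfaces of Globally Minimal Flux in the Presence of Recrossing: The Optimality of the Periodic Orbit Dividing Surface in Phase Space}\\[3ex]
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Variational transition state theory bounds a reaction rate by the flux through a dividing surface and asks for the surface which makes this bound smallest. It is known \cite{WW,MS} that dividing spheres which span a normally hyperbolic invariant manifold minimise the flux with respect to {\em small} deformations. In this paper we find the infimum of the flux over deformations of {\em arbitrary} size, without assuming that the energy is close to that of a saddle or that recrossing is absent. For kinetic-plus-potential Hamiltonians with two degrees of freedom we prove that every dividing sphere in a reaction channel, however it depends on the momenta, carries a flux of at least twice the Jacobi width of the channel. The periodic orbit dividing surface across the narrowest section is thus a global minimiser among spheres, even when it is recrossed and even when the true rate is zero. If that section is unique, every minimising sphere contains its periodic orbit. The proof uses holomorphic discs. For three or more degrees of freedom there is no such obstruction, and the infimum is the exact reactive flux.

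\vspace{3ex}

\noindent PACS: 82.20.Db, 45.20.Jj, 05.45.-a

\section{Introduction}

A large part of the theory of reaction rates rests on transition state theory. In its dynamical form one places a surface between reactants and products and counts the trajectories which cross it in the forward direction. Trajectories which cross and later return are counted too, so the result is an upper bound on the rate. Following Wigner, variational transition state theory seeks the surface for which the bound is least \cite{Wigner,Keck,TG}. The same problem arises in many other questions of Hamiltonian transport (see the review in \cite{MS}).

For two degrees of freedom (DOF) and a kinetic-plus-potential Hamiltonian, Pechukas, McLafferty and Pollak \cite{pm,pp2,pp3} solved the variational problem within the class of surfaces defined in configuration space. Let $c$ be an arc joining the two equipotentials $V=E$ which bound the reaction channel, and let $s$ be its mass-weighted arc length. The points of the energy surface above $c$ form a 2-sphere. On this sphere the momentum along $c$ ranges over $|p_s|\le\sqrt{2(E-V)}$, so its forward flux is
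\begin{equation}
\label{eq:length}
\int \dd p_s\,\dd s=2L(c),\qquad L(c)=\int_c\sqrt{2(E-V)}\;\dd s\,.
\end{equation}
Trajectories are the geodesics of the {\em Jacobi length} $L$, and a shortest arc is the projection of a periodic orbit. The sphere above it is a {\em periodic orbit dividing surface} (PODS). Away from the threshold energy even the best PODS is often recrossed, and it then overestimates the rate.

There are far more dividing surfaces in phase space than in configuration space, and the spheres constructed near a saddle in \cite{wwju,ujpyw}, for any number of DOF, do depend on the momenta. Waalkens and Wiggins \cite{WW} showed that the flux of such a sphere increases under small generic deformations which move it off its equator, a normally hyperbolic invariant manifold (NHIM). The most general result of this kind is MacKay's criterion \cite{M94,MS}: a surface has locally minimal flux if and only if it consists of pieces of unidirectional flux with invariant boundaries and has no local recrossings. A local minimum of the flux need not be a global one, however \cite{Pol,M24}. These results therefore do not say whether a strongly deformed, momentum-dependent sphere can improve on a PODS which is recrossed.

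In this paper we prove that it cannot (theorem~\ref{thm:sphere}), and we obtain the corresponding result for dividing tori (theorem~\ref{thm:torus}). The bound cannot come from counting reactive trajectories, since it remains positive in systems which have none. We also show that the phenomenon is peculiar to two DOF (theorem~\ref{thm:many}).

The closest earlier mathematics lies in symplectic topology. Hofer \cite{Hofer} estimated the areas of holomorphic discs attached to a sphere by what we call its flux, in order to prove the existence of a periodic orbit. His argument does not relate that orbit to the width of a channel. The idea of playing a family of such discs against a symplectic ball comes from the proof of the camel theorem \cite{EG,MT}. What we add is a construction of symplectic balls, all along an arbitrary channel, whose capacity approaches twice the Jacobi width, and a version of Giroux's elimination lemma \cite{Giroux} which costs arbitrarily little flux. Wiggins \cite{W26} has recently proposed symplectic widths for normal form bottlenecks, with the different aim of constraining the passage of ensembles. We begin by fixing the objects which are to be compared.

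\section{Dividing surfaces and their flux}
\label{sec:flux}

Let $H$ be a Hamiltonian with $n\ge2$ DOF on a cotangent bundle with symplectic form $\omega=\sum_k\dd p_k\wedge\dd q_k$. All objects are smooth unless stated otherwise. We fix a compact piece $M$ of the energy surface $H=E$ which contains no equilibria and is diffeomorphic to $\Sigma\times[-1,1]$, with $\Sigma$ closed and connected. Its ends $\Sr=\Sigma\times\{-1\}$ and $\Spr=\Sigma\times\{1\}$ lead to reactants and to products. Usually $\Sigma=S^{2n-2}$.

\begin{itemize}
\item {\em Dividing surface $S$}: a closed, connected, embedded hypersurface in the interior of $M$ which separates $\Sr$ from $\Spr$.

\item {\em Forward flux $\F(S)$}: the flux form of the Hamiltonian flow is $\Omega'=\omega^{n-1}/(n-1)!$ \cite{M90}. As it is exact, the fluxes through $S$ in the two directions are equal, and each is
\begin{equation}
\label{eq:flux}
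\F(S)=\frac12\int_S|\Omega'|\,.
\end{equation}
This quantity is continuous under $C^1$-small deformations. It also changes little when a part of $S$ of small area is replaced by another of small area, where area refers to any fixed Riemannian metric.

\item {\em Minimal flux $\Fmin$}: the infimum of $\F(S)$ over all dividing surfaces isotopic to $\Sigma\times\{0\}$.

\item {\em Reactive flux $\Fre$}: the integral of $|\Omega'|$ over those points of $\Sr$ at which the flow enters $M$ and whose trajectories next meet $\partial M$ in $\Spr$.
\end{itemize}

The flow preserves $\Omega'$ between transverse sections. By Sard's theorem, applied to the projection along the flow, the trajectories which are somewhere tangent to a given hypersurface carry no flux. Since $M$ has finite volume, almost every trajectory which starts from $S\cup\partial M$ into $M$, in either direction of time, meets this set again. These facts give the classical inequality
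\begin{equation}
\label{eq:wigner}
\F(S)\ge\Fre\,,
\end{equation}
with equality if no trajectory crosses $S$ twice while in the interior of $M$.

For example, let $H$ be in normal form near a saddle, and let $M$ be the region $|p_1-q_1|\le c$ of \cite{WW}. The sphere $p_1=q_1$ is not recrossed in $M$, so it is a global minimiser. A dividing surface which misses a point $z$ of the NHIM $p_1=q_1=0$ has strictly larger flux. Indeed, if $z$ lies on its reactant side, say, then it is also crossed by an open set of trajectories with $p_1<0<q_1$, which pass close to $z$ but begin and end on $\Spr$. The result of \cite{WW} thus extends to large deformations, and the real difficulty lies in systems with recrossing.

Recrossing can always be exploited at the price of changing the topology of the surface (compare the local argument in \cite{M94,MS}). Let $R$ be the reactant side of $S$. Let $U\subset S$ consist of the points at which the flow leaves $R$ transversally and whose trajectories next meet $S$ transversally, before meeting $\Spr$. The set $U$ is open and the return time is smooth on it. The trajectory segments starting in a closed ball $B\subset U$ fill a {\em tube} $B\times[0,1]$, which is a 1-handle attached to $R$. We add this tube to $R$. In the boundary, $B$ and its image under the return map are then replaced by the side of the tube, which is tangent to the flow and carries no flux. After rounding the corners we obtain, for any $\epsilon>0$, a dividing surface $S'$ with
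\begin{equation}
\label{eq:tube}
\F(S')\le\F(S)-\int_B|\Omega'|+\epsilon\,.
\end{equation}
Disjoint balls give disjoint tubes.

\section{Global minimal flux property for two degrees of freedom}
\label{sec:two}

Let $n=2$ and $H=T_q(p)+V(q)$, where $T_q$ is a positive definite quadratic form which may depend on $q$.

\begin{itemize}
\item {\em Channel $Q$}: a piece of configuration space which in suitable coordinates $q=(x,y)$ is the square $[-1,1]^2$, with $V<E$ for $|y|<1$, and with $V=E$, $\dd V\neq0$ on the {\em walls} $y=\pm1$. It may be curved and may contain any number of wells and barriers. We take for $M$ the part of the energy surface above $Q$. Since $(E-V)/(1-y^2)$ is smooth and positive, $M$ is given by
\begin{equation}
\label{eq:energy}
G_q(p)+y^2=1\,,
\end{equation}
with a positive definite quadratic form $G_q$. Hence $M\cong S^2\times[-1,1]$, with ends $x=\pm1$. The norm on covectors dual to the Jacobi metric is $\|p\|^2=G_q(p)/(1-y^2)$.

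\item {\em Width $w$}: the infimum of $L(c)$ over curves in $Q$ which join the two walls. If $\ell_\pm(q)$ denotes the Jacobi distance in $Q$ from $q$ to the wall $y=\pm1$, then $\ell_-+\ell_+\ge w>0$.

\item {\em Minimal orbit $\gamma$}: a periodic orbit in the interior of $M$ which oscillates between the walls along an arc of length $w$. Its action is $\oint_\gamma p\,\dd q=2w$. We call $\gamma$ {\em strictly minimal} if no other section is equally narrow, in the sense that $\ell_-+\ell_+>w$ at every point of $Q$ which lies neither on this arc nor on a wall.
\end{itemize}

\begin{theorem}
\label{thm:sphere}
Every dividing sphere $S$ in a channel satisfies
\begin{equation}
\label{eq:main}
\F(S)\ge2w\,,
\end{equation}
and $\Fmin=2w$. In particular, the PODS of a minimal orbit minimises the flux among all dividing spheres. If $\gamma$ is a strictly minimal orbit, then equality holds in (\ref{eq:main}) if and only if $S$ contains $\gamma$ and $\omega$ does not change sign on either of the two hemispheres bounded by $\gamma$.
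\end{theorem}

\begin{corollary}
\label{cor}
Suppose that some trajectory crosses the PODS of a minimal orbit twice while in the interior of $M$. Then $\Fre<\Fmin$, every dividing sphere is recrossed, and there is a dividing torus whose flux is smaller than that of every dividing sphere.
\end{corollary}

To deduce the corollary, note that a PODS is tangent to the flow only along its periodic orbit. Two successive crossings are therefore transverse. Exchanging the names of the ends if necessary, we may assume that the segment between them lies on the product side. Then (\ref{eq:tube}) gives a torus of flux less than $2w$, and the rest follows from (\ref{eq:wigner}), its equality case, and (\ref{eq:main}).

We derive theorem~\ref{thm:sphere} from the following estimate, which is proved in section~\ref{sec:discs}. In order to treat the case of equality we allow the energy surface to bulge outwards away from $S$. Let $\chi(q,p)\ge0$ have compact support in $\{q\in{\rm int}\,Q,\ p\ne0\}$ and satisfy $|p\cdot\partial_p\chi|\le G_q(p)$, and put
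\begin{equation}
\label{eq:K}
K(q,p)=G_q(p)+y^2-\chi(q,p)\,.
\end{equation}
Then $p\cdot\partial_pK\ge G_q(p)$, so $K$ increases along the rays of each momentum plane. Also $\|p\|<1$ implies $K<1$.

\begin{proposition}
\label{prop}
Let $a<b$, let $I\subset[a,b]$ be a closed interval, and let $\eta\ge0$. Let $u$ be a smooth function on $Q$ with $u<a$ on the wall $y=-1$ and $u>b$ on the wall $y=1$, and suppose that
\begin{equation}
\label{eq:sub}
\|\dd u\|<1\ \mbox{ where }\ u\in[a,b],\qquad
K\big(q,(1+\eta)\,\dd u\big)<1\ \mbox{ where }\ u\in I\,.
\end{equation}
Then every dividing sphere $S\subset M$ which avoids the support of $\chi$ satisfies
\[
\F(S)\ge2(b-a)+\eta\,|I|\,.
\]
\end{proposition}

\step{Proof of theorem~\ref{thm:sphere}: the inequality.}
Consider the Lipschitz function
\[
u_0=\frac{w\,\ell_-}{\ell_-+\ell_+}\,,
\]
which equals $0$ on the lower wall and $w$ on the upper wall. Since $\|\dd\ell_\pm\|\le1$, we have almost everywhere
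\begin{equation}
\label{eq:du}
\dd u_0=w\,\frac{\ell_+\,\dd\ell_--\ell_-\,\dd\ell_+}{(\ell_-+\ell_+)^2}\,,\qquad
\|\dd u_0\|\le\frac{w}{\ell_-+\ell_+}\le1\,.
\end{equation}
Thus $u_0$ plays the role of the strict subsolutions of weak KAM theory \cite{FS}. Extend it by constants to $|y|\ge1$, convolve it with a non-negative mollifier of radius $\epsilon/2$, and let $u_\epsilon(x,y)$ be the value of the result at $((1-\epsilon)x,y)$. Then $u_\epsilon$ is smooth on $Q$ and tends uniformly to $u_0$. Up to an error $O(\epsilon)$, the covector $\dd u_\epsilon(q)$ is an average of $\dd u_0$ over points within $2\epsilon$ of $q$. Hence, uniformly on compact subsets of $\{|y|<1\}$,
\begin{equation}
\label{eq:due}
\|\dd u_\epsilon\|\le\frac{w}{\ell_-+\ell_+}+o(1)\qquad(\epsilon\to0)\,.
\end{equation}
Fix a small $\delta>0$ and put
\begin{equation}
\label{eq:choice}
u=(1-\delta)u_\epsilon\,,\qquad a=\delta w\,,\qquad b=(1-2\delta)w\,.
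\end{equation}
For small $\epsilon$ the set where $u\in[a,b]$ stays a fixed distance away from the walls, so proposition~\ref{prop} applies with $\chi=0$ and $\eta=0$. It gives $\F(S)\ge2(1-3\delta)w$, and $\delta\to0$ gives (\ref{eq:main}). Conversely, $w$ is approached by the lengths of smooth simple arcs in $|x|<1$ which meet the walls transversally at their endpoints. The spheres above these arcs are isotopic to the sphere $x=0$, so (\ref{eq:length}) shows that $\Fmin=2w$.

\step{The case of equality.}
Let $\gamma$ be strictly minimal. If $\gamma\subset S$, then by Stokes' theorem the integral of $\omega$ over each hemisphere has modulus $2w$. By (\ref{eq:flux}), $\F(S)=2w$ then holds exactly when $\omega$ changes sign on neither hemisphere. It remains to show that $\gamma\not\subset S$ implies $\F(S)>2w$.

Choose $z_0=(q_0,p_0)\in\gamma\setminus S$ with $p_0\neq0$. After reflecting $y$ if necessary, $z_0$ lies on the half of $\gamma$ which runs from the lower wall to the upper wall. We claim that $\dd\ell_-(q)\to p_0$ as $q\to q_0$ through points of differentiability. Near $q_0$ the Jacobi metric is an ordinary Riemannian metric. Minimising $\ell_-$ over a geodesic circle of small fixed radius about $q$, we find a geodesic of that length which ends at $q$ and along which $\ell_-$ grows at unit rate. Its final momentum is $\dd\ell_-(q)$. Any limit of such geodesics ends at $q_0$. Continued along the projection of $\gamma$, it is still a curve on which $\ell_-$ grows at unit rate. It is therefore length minimising and has no corner, which proves the claim. In the same way $\dd\ell_+\to-p_0$, and (\ref{eq:du}) gives $\dd u_0\to p_0$.

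Choose $\chi$ with $\chi(z_0)>0$ and with support disjoint from $S$. Then $K(z_0)<1$. Hence there are $\rho>0$ and a neighbourhood $O$ of $q_0$ such that
\[
K(q,p)<1\ \mbox{ for }\ q\in O,\ |p-p_0|\le3\rho\,,\qquad
|\dd u_0-p_0|\le\rho\ \mbox{ a.e. in }O\,,
\]
where $|\cdot|$ is the coordinate norm. Let $O'$ be an open neighbourhood of $q_0$ with compact closure in $O$. The function $u_0$ is strictly monotone along the projection of $\gamma$. By strict minimality, $q_0$ is therefore the only point of its level set at which $\ell_-+\ell_+=w$. By compactness there are a number $\vartheta<1$ and a closed interval $I'\subset(0,w)$ of positive length, centred at $u_0(q_0)$, such that $w/(\ell_-+\ell_+)\le\vartheta$ on $u_0^{-1}(I')\setminus O'$. Let $I$ be the middle half of $I'$, and fix $\eta>0$ with $(1+\eta)\vartheta<1$ and $\eta(|p_0|+\rho)<\rho$.

Now define $u$, $a$, $b$ by (\ref{eq:choice}), with first $\delta$ and then $\epsilon$ small. If $u(q)\in I$, then $u_0(q)\in I'$. For such $q$ outside $O'$, (\ref{eq:due}) gives $\|(1+\eta)\,\dd u\|<1$. For $q\in O'$ we have $|(1+\eta)\,\dd u-p_0|\le3\rho$. In both cases the second condition in (\ref{eq:sub}) holds. Since $\eta$ and $I$ do not depend on $\delta$, proposition~\ref{prop} gives $\F(S)\ge2w+\eta|I|>2w$. \eop

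In capture problems the bottleneck is a rotational periodic orbit, and the dividing surface is a torus. This case reduces to the previous one.

\begin{theorem}
\label{thm:torus}
Let $V<E$ on an annulus $[-1,1]\times\R/\Z$ in configuration space, and let $M\cong T^2\times[-1,1]$ be the energy surface above it. Then $\Fmin=2w$, where $w$ is now the infimum of the Jacobi lengths of closed curves which go once round the annulus.
\end{theorem}

\noindent{\em Proof.}
The tori above simple closed curves show that $\Fmin\le2w$, as in (\ref{eq:length}). Conversely, let $S$ be isotopic to the torus $x=0$. By the isotopy extension theorem, $S$ is the image of this torus under the time-one map of a time-dependent vector field $v_t$ supported in the interior of $M$. Choose an integer $k\ge\max|\dd y(v_t)|$, and lift everything to $y\in\R$.

For an integer $m>2k$, multiply $v_t$ by a cut-off function of $y$ which equals $1$ on $[0,m]$ and vanishes outside $[-1,m+1]$. Multiply $E-V$ by a function of $y$ which equals $1$ on $[-2,m+2]$, is positive on $(-3,m+3)$, and has simple zeros at $-3$ and $m+3$. Use the same end profiles for all $m$. This produces a channel, in which the modified flow carries the sphere $x=0$ to a dividing sphere $S_m$. The part which starts in $k\le y\le m-k$ is moved by the unmodified flow and contributes $(m-2k)\F(S)$ to (\ref{eq:flux}). The contribution of the rest does not depend on $m$. Thus $\F(S_m)=m\F(S)+O(1)$.

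A curve across the new channel contains an arc in $0\le y\le m$ from $y=0$ to $y=m$. Its projection to the annulus can be closed by a segment of bounded length, giving a loop of winding number $m$. Such a loop has length at least $mw$, by a classical argument \cite{Hedlund}: put it in general position and resolve its crossings, respecting the orientation, into simple loops, each of which has winding number $0$ or $\pm1$. The new channel therefore has width at least $mw-O(1)$. Theorem~\ref{thm:sphere} and $m\to\infty$ give $\F(S)\ge2w$. \eop

\section{Filling a dividing sphere with holomorphic discs}
\label{sec:discs}

We now prove proposition~\ref{prop}. Let $W$ be a compact 4-manifold with symplectic form $\omega=\dd\lambda$, such that the vector field $Z$ defined by $i_Z\omega=\lambda$ points outwards along $\partial W$. Then $\xi=\ker\lambda|_{\partial W}$ is a contact structure. An almost complex structure $J$ is {\em tame} if $\omega(v,Jv)>0$ for $v\ne0$. We use the following published results.

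\begin{itemize}
\item {\em Tightness} \cite{Gromov,El}: the contact structure $\xi$ is tight.

\item {\em Convex spheres} \cite{Giroux} (see also \cite[sections 4.6 and 4.8]{Geiges}): after an arbitrarily $C^\infty$-small perturbation, a sphere $S$ in a tight contact 3-manifold has a neighbourhood $S\times(-t_0,t_0)$ on which the contact form is a positive multiple of $\beta_1+f\,\dd t$. Here $\beta_1$ is a 1-form on $S$ with non-degenerate zeros, and $f$ is a function on $S$ which vanishes on a single circle, along which $\beta_1\wedge\dd f\neq0$.

\item {\em Filling} \cite{BG,Gromov,El,Ye} (for this form see \cite[theorem 1.1]{GS} and \cite{Ye}): let $J$ be tame and let $\partial W$ be strictly Levi convex for $J$. Let $S\subset\partial W$ be an embedded sphere with exactly two complex points, both elliptic. Then the rest of $S$ is foliated by the boundaries of a one-parameter family of disjoint embedded $J$-holomorphic discs in $W$. Together with the two points, these discs fill a compact hypersurface $\Gamma$ with boundary $S$. (The further hypothesis that $W$ contain no holomorphic spheres holds here because $\omega$ is exact.)

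\item {\em Monotonicity} (Lelong's inequality, as used in \cite{Gromov}): a non-constant compact holomorphic curve which passes through the centre of a ball of radius $r$ in $\C^2$, and has no boundary inside the ball, has area at least $\pi r^2$ in the ball.
\end{itemize}

A general dividing sphere is tangent to $\xi$ at many points, whereas the filling theorem allows only two. The usual elimination lemma removes the others by a $C^0$-small deformation, which gives no control of the flux. We therefore need the following refinement.

\begin{lemma}
\label{lem}
Let $S\subset\partial W$ be an embedded sphere and let $\epsilon>0$. In any neighbourhood of $S$ there is a sphere $S'$, isotopic to $S$, with $\F(S')\le\F(S)+\epsilon$, which is tangent to $\xi$ at exactly two points. Near each of them there are coordinates $(t,v)\in\R\times\C$ in which $S'=\{t=0\}$ and $\lambda|_{\partial W}$ is a positive multiple of $\dd t+\beta_0$, where $\beta_0=\frac12|v|^2\,\dd\arg v$.
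\end{lemma}

\noindent{\em Proof.}
We may assume that $S$ is convex in the above sense. Let $D$ be one of the two discs $\{\pm f\ge f_0\}$, with $f_0>0$ so small that $\beta_1\wedge\dd f\ne0$ wherever $|f|\le f_0$. All tangencies lie in these two discs, which we treat separately. Dividing by $|f|$ and changing the sign of $t$ if necessary, we write the contact form above $D$ as $\dd t+\beta$. Then $\sigma=\dd\beta$ is an area form. Define $Y$ by $i_Y\sigma=\beta$, and let $\phi_s$ be its flow, so that $\phi_s^*\beta=e^s\beta$. The field $Y$ is transverse to $\partial D$, and it points outwards because it expands area. Hence $D_s=\phi_{-s}(D)\subset D$ for $s\ge0$, and $D_s$ contains all zeros of $\beta$.

First we find a function $h$ which vanishes near $\partial D$ and for which $\beta+\dd h$ is diffeomorphic to $\beta_0$. Identify $\partial D$ with the boundary of the round disc of the same area in such a way that $\beta$ and $\beta_0$ agree on it. Extend this identification to collars by matching the flow of $Y$ with the corresponding radial flow of $\beta_0$. The two forms then agree on the collars. Extend further to a diffeomorphism $\psi$ of the discs, which by Moser's method \cite{Moser} can be made area preserving without changing it near the boundary. The form $\psi^*\beta_0-\beta$ is closed and vanishes near $\partial D$, so it is the required $\dd h$.

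Next we shrink this modification. Put $h_s=e^{-s}\,h\circ\phi_s$ on $D_s$ and $h_s=0$ elsewhere, and replace $D$ by the graph $t=h_s$. As $s\to\infty$ this graph tends uniformly to $D$. Above $D_s$ the contact form restricts on it to
\[
\beta+\dd h_s=e^{-s}\,\phi_s^*\psi^*\beta_0\,.
\]
So there is exactly one tangency, and the coordinates $t-h_s$ and $v=e^{-s/2}\,\psi\circ\phi_s$ have the stated properties. It remains to show that the area of the graph above $D_s$ tends to zero.

Use a metric on $D$ with area form $\sigma$, and let $C$ denote constants independent of $s$. If $i_X\sigma=\dd h$, then $i_{\phi_s^*X}\sigma=\dd h_s$. The area in question is therefore at most
\begin{equation}
\label{eq:area}
C\int_{D_s}\big(1+|\dd h_s|\big)\,\sigma\ \le\ Ce^{-s}\int_D\big(1+|T\phi_{-s}|\big)\,\sigma\,,
\end{equation}
where $T\phi_{-s}$ is the tangent map. Away from the zeros of $Y$, let $N$ be the vector field orthogonal to $Y$ with $\beta(N)=1$. Then $|N|=1/|Y|$ and $|[Y,N]|\le C/|Y|$. Since $\beta([Y,N])=-(L_Y\beta)(N)=-1$, we have
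\[
[Y,N]=-N+gY\,,\qquad |g|\le C/|Y|^2\,.
\]
With $z_s=\phi_{-s}(z)$, the linearised flow is thus given by $T\phi_{-s}\,Y(z)=Y(z_s)$ and
\[
T\phi_{-s}\,N(z)=e^{-s}N(z_s)+\Big(\int_0^se^{-\tau}g(z_\tau)\,\dd\tau\Big)\,Y(z_s)\,.
\]
As $Y$ is bounded, it follows that
\begin{equation}
\label{eq:tangent}
|T\phi_{-s}(z)|\le\frac{C}{|Y(z)|}+\frac{Ce^{-s}}{|Y(z_s)|}
+C\int_0^se^{-\tau}\,\frac{|Y(z_s)|}{|Y(z_\tau)|^2}\,\dd\tau\,.
\end{equation}
Let $\Lambda\ge1$ bound the covariant derivative of $Y$, and put $\nu=1/(2\Lambda)$. For $0\le\tau\le s$,
\[
|Y(z_s)|\le\min\big(C,\ e^{\Lambda s}|Y(z_\tau)|\big)\le Ce^{s/2}\,|Y(z_\tau)|^\nu\,.
\]
Moreover, for any function $F\ge0$ a change of variables gives $\int_De^{-\tau}F(z_\tau)\,\sigma\le\int_DF\sigma$. We apply this to $F=|Y|^{-1}$ and $F=|Y|^{\nu-2}$, which are integrable because the zeros of $Y$ are non-degenerate. Integrating (\ref{eq:tangent}) then yields $\int_D|T\phi_{-s}|\,\sigma\le C(1+se^{s/2})$, and so (\ref{eq:area}) tends to zero. \eop

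To prove proposition~\ref{prop} we fix a positive number $\alpha<2(b-a)+\eta|I|$ and show in four steps that $\F(S)\ge\alpha$.

\step{Step 1: closing up the channel.}
Regard $Q$ as part of the annulus $A=(\R/4\Z)\times[-1,1]$. Extend $u$ to $A$, keeping $u<a$ and $u>b$ on the two boundary circles, and extend $G_q$ to a positive definite form over $(\R/4\Z)\times\R$. The points of $A$ at which (\ref{eq:sub}) fails form a compact set which is disjoint from $Q$ and from $\partial A$. Multiply $G_q$ by a function of $x$ with values in $(0,1]$ which equals $1$ on $Q$ and is sufficiently small on this set. Then (\ref{eq:sub}) holds throughout $A$.

Let $W=\{K\le1\}$. This set is compact, and shrinking the momenta is a deformation retraction of $W$ onto $A$. For $\kappa>0$ put
\[
\lambda=p_x\,\dd x+p_y\,\dd y-\kappa\,\dd(yp_y)\,,\qquad
Z=p_x\partial_{p_x}+(1-\kappa)\,p_y\partial_{p_y}+\kappa\,y\,\partial_y\,,
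\]
so that $\dd\lambda=\omega$ and $i_Z\omega=\lambda$. Since $\chi$ vanishes near $p=0$, there is a constant $C$ such that on $W$
\[
\dd K(Z)\ge(1-C\kappa)\,G_q(p)+2\kappa y^2\,.
\]
For small $\kappa$ this is positive on $K=1$. Hence $W$ is of the type considered at the beginning of this section. Radial projection in the momentum planes identifies $M$ with the part of $\partial W$ above $Q$, and it fixes $S$ and the two ends. So $S$ lies in $\partial W$, where it bounds a region together with the sphere $x=-1$.

\step{Step 2: a symplectic pipe of cross-section $\alpha$.}
By Sard's theorem the critical values of $u$ form a compact set of measure zero. We can therefore choose finitely many disjoint closed intervals $I_j\subset[a,b]$ of regular values with
\[
\sum_j\big(2|I_j|+\eta\,|I_j\cap I|\big)>\alpha\,.
\]
Each $u^{-1}(I_j)$ is a finite union of annuli in the interior of $A$, foliated by level circles. A level set separates the two boundary circles of $A$, so one of these annuli, say $A_j$, is not contractible in $A$. The $A_j$ are disjoint, and the regions between them are again annuli. Hence there are new coordinates $(\tilde x,\tilde y)\in(\R/4\Z)\times[-1,1]$ on $A$ in which each $A_j$ is a horizontal band, on which $u=u_j(\tilde y)$. Let $\tilde p_x$, $\tilde p_y$ be the conjugate momenta, and define
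\[
P=\big\{(\tilde y,\tilde p_y):\ |\tilde y|<1,\ \ K(\tilde x,\tilde y,0,\tilde p_y)<1\ \mbox{ for all }\tilde x\big\}\,.
\]
This set is open. Its section at each $\tilde y\in(-1,1)$ is an interval containing $0$, so $P$ is diffeomorphic to an open disc. On $A_j$ the covector $\tau\,\dd u$ has $\tilde p_x=0$ and $\tilde p_y=\tau u_j'(\tilde y)$. By (\ref{eq:sub}), $P$ contains these points for $-1\le\tau\le1$, and for $-1\le\tau\le1+\eta$ where $u_j\in I$. Thus the area of $P$ exceeds $\alpha$.

Define $r$ by $\pi r^2=\alpha$. By Moser's method $P$ contains a closed disc with a complex coordinate $\zeta_2$, $|\zeta_2|\le r$, in which $\dd\tilde p_y\wedge\dd\tilde y$ is the standard area form. Put $\zeta_1=\mu\tilde p_x+i\tilde x/\mu$. In the coordinates $(\zeta_1,\zeta_2)$ the form $\omega$ is the standard symplectic form of $\C^2$. By compactness, for large $\mu$ the {\em pipe}
\[
|{\rm Re}\,\zeta_1|\le r\,,\qquad|\zeta_2|\le r
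\]
lies in the interior of $W$. Its {\em axis} ${\rm Re}\,\zeta_1=\zeta_2=0$ is a closed curve which goes once round $W$. In the universal cover of $W$ the variable ${\rm Im}\,\zeta_1$ ranges over $\R$. There every point of the axis is the centre of a standard ball of radius $r$ inside the pipe.

\step{Step 3: the almost complex structure.}
Replace $S$ by the sphere $S'$ of lemma~\ref{lem}, and call its two tangencies {\em poles}. On the pipe let $J$ be multiplication by $i$. Near a pole, identify $\partial W$ with the boundary of the domain
\[
\big\{(v,\zeta)\in\C^2:\ {\rm Re}\,\zeta+|v|^2/4\le0\big\}
\]
by setting $t={\rm Im}\,\zeta$. The complex tangent lines of this boundary are the kernels of $\dd t+\beta_0$, that is, the planes $\xi$. The sphere $S'$ becomes the quadric $\zeta=-|v|^2/4$, whose complex point is elliptic. Let $R_\lambda$ be the Reeb field of $\lambda|_{\partial W}$. The vector $-iR_\lambda$ points out of the domain, so we can extend the identification to a chart of $W$ in which $iZ=R_\lambda$ at the pole. Let $J=i$ in this chart. At the pole, $J$ preserves the $\omega$-orthogonal planes $\xi$ and ${\rm span}(Z,R_\lambda)$ and is positive on each. It is therefore tame near the pole.

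Now extend $J$ to a tame structure on $W$ with $J\xi=\xi$ along $\partial W$. To do so, take an $\omega$-compatible $J_0$ which preserves $\xi$. The Cayley transform $J\mapsto(J+J_0)^{-1}(J-J_0)$ maps the tame structures at each point onto a convex set \cite{AL}, and it turns $J\xi=\xi$ into a linear condition. The local definitions can thus be joined to $J_0$ by cut-off functions.

On $\partial W$ the form $-\dd K\circ J$ vanishes on $\xi$. It is positive on $R_\lambda$, since $i_{R_\lambda}\omega$ is a positive multiple of $-\dd K$ and $J$ is tame. It is therefore a positive multiple of $\lambda$, and the Levi form on $\xi$ is a positive multiple of $\omega(\cdot,J\cdot)$. So $\partial W$ is strictly Levi convex. The complex points of $S'$ are its tangencies with $\xi$, that is, the two poles. The filling theorem now provides a hypersurface $\Gamma$ of holomorphic discs with $\partial\Gamma=S'$.

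\step{Step 4: comparison of areas.}
The hypersurface $\Gamma$, the section $W\cap\{x=-1\}$, and the region of $\partial W$ between their boundaries form a 3-cycle modulo 2. Since $W$ retracts onto an annulus, this cycle bounds, so its intersection number with the axis vanishes modulo 2. The axis has odd intersection number with the section and does not meet $\partial W$. Hence it meets one of the discs $\Delta$ of $\Gamma$.

Lift $\Delta$ to the universal cover of $W$. It passes through the centre of a standard ball of radius $r$, and its boundary lies outside this ball. Monotonicity, together with the positivity of $\omega$ on the rest of $\Delta$, gives $\int_\Delta\omega\ge\pi r^2=\alpha$. On the other hand, the circle $\partial\Delta$ cuts $S'$ into two discs $S_1$ and $S_2$, and by Stokes' theorem
\[
\int_\Delta\omega=\Big|\int_{S_1}\omega\Big|=\Big|\int_{S_2}\omega\Big|
\le\frac12\int_{S'}|\omega|\le\F(S)+\epsilon\,.
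\]
Since $\epsilon$ is arbitrary, $\F(S)\ge\alpha$. This proves proposition~\ref{prop}. \eop

\section{Minimal flux for multi-dimensional systems}

We return to the general Hamiltonians of section~\ref{sec:flux}. The handles created by the tube construction cannot in general be removed cheaply for two DOF, as corollary~\ref{cor} shows. For more DOF they can. The idea that in high dimensions thin handles change the topology of a hypersurface at almost no cost in area is familiar from the theory of minimal surfaces \cite{White}.

\begin{theorem}
\label{thm:many}
For $n\ge3$ and any Hamiltonian, $\Fmin=\Fre$. For $n=2$, the reactive flux is the infimum of $\F$ over dividing surfaces of unrestricted genus.
\end{theorem}

\noindent{\em Proof.}
In view of (\ref{eq:wigner}) we need only construct surfaces with flux close to $\Fre$. Enlarge $M$ by a thin collar $R_0=\Sigma\times[-1-\delta,-1]$ in the energy surface, and apply the tube construction to $S=\Sr$ and $R=R_0$. Almost every trajectory which enters through $\Sr$ next meets $\partial M$ transversally, in either $\Sr$ or $\Spr$. Hence
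\[
\int_U|\Omega'|=\F(\Sr)-\Fre\,.
\]
By Vitali's covering theorem, finitely many disjoint closed balls in $U$ carry all but an arbitrarily small part of this flux. Adding their tubes to $R_0$ gives a region $R_1$, bounded by a dividing surface $S_1$ with $\F(S_1)\le\Fre+\epsilon$.

Now let $n\ge3$, and let $M_1$ be the closure of $M\setminus R_1$. The tubes are neighbourhoods of arcs of codimension $2n-2\ge4$, so $\pi_1(M_1)\to\pi_1(M)$ is an isomorphism. The complement in $\Sr$ of the feet of the tubes is connected, and its fundamental group maps onto $\pi_1(M)$. For each tube we can therefore find a loop in $S_1$ which runs once along that tube, avoids the other tubes, and is contractible in $M_1$. Since $\dim M_1\ge5$, general position allows us to choose these loops embedded and disjoint, and to span them by disjoint, properly embedded 2-discs in $M_1$ which avoid $\Spr$.

Add tubular neighbourhoods of radius $r$ of these discs to $R_1$ and round the corners. Each neighbourhood is a 2-handle whose attaching circle meets the belt sphere of the corresponding tube once, transversally, and misses the other tubes. Such pairs of handles cancel \cite[theorem 5.4]{Milnor}. The resulting region is thus again a collar, and the dividing surface $S_2$ which bounds it is isotopic to $\Sigma\times\{0\}$. The parts in which $S_1$ and $S_2$ differ have area $O(r^{2n-4})$, so $\F(S_2)\le\Fre+2\epsilon$ for small $r$.

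Finally, $S_1$ and $S_2$ do not depend on $\delta$. The affine map $[-1-\delta,1]\to[-1,1]$ moves them into the interior of $M$, and the change in flux tends to zero with $\delta$. \eop

\section{Computing the minimal flux}

For two DOF, theorem~\ref{thm:sphere} reduces the minimisation over all spheres in phase space to a shortest path problem in the plane. We solve this problem for a model in which the gap between $\Fmin$ and $\Fre$ is extreme. Let
\[
H=E_1+E_2\,,\qquad E_k=\frac{p_k^2}{2}+V_0(q_k)\,,\qquad V_0(s)=\frac{s^2}{2}-\frac{s^3}{3}\,.
\]
The potential $V_0$ has a well at $s=0$ and a barrier of height $1/6$ at $s=1$. Take $1/6<E<1/3$, and choose $c>1$ with $V_0(c)>E/2$. The region
\[
Q=\{V_0(q_1)+V_0(q_2)\le E,\ \ q_1\le c,\ \ q_2\le c\}
\]
consists of a star-shaped part in $q_1,q_2\le1$ and two strips attached to it. It is an L-shaped channel with ends $q_1=c$ and $q_2=c$.

The conserved quantity $E_1$ is greater than $E/2$ on the first end and less than $E/2$ on the second. Hence $\Fre=0$, and the invariant torus $E_1=E/2$ is a dividing surface of zero flux.

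To find the width, put $e=E-1/6$ and let $s_-<0<s_+<1$ be the turning points $V_0(s_\pm)=e$ in the well. Note that $V_0\le1/6$ on $[s_-,c]$. A point of a wall with $q_1,q_2>s_-$ therefore has $V_0(q_k)\ge e$ for both $k$, and so $q_1,q_2\ge s_+$. Thus $\min(q_1,q_2)\ge s_+$ on the wall through $(1,s_+)$, and $\min(q_1,q_2)\le s_-$ on the wall through $(1,s_-)$. Follow a curve from the first wall to the second until one coordinate, say $q_2$, first reaches $s_-$. Up to that moment $E-V\ge e-V_0(q_2)$, and $q_2$ has traversed $[s_-,s_+]$. The curve is therefore at least as long as the segment $q_1=1$, $s_-\le q_2\le s_+$, which carries a periodic orbit. Theorem~\ref{thm:sphere} gives
\[
\Fmin=2\int_{s_-}^{s_+}\sqrt{2\big(e-V_0(s)\big)}\;\dd s\ >\ 0=\Fre\,.
\]
Every dividing sphere carries at least this flux, although no trajectory reacts.

If we add an uncoupled oscillator $(p_3^2+q_3^2)/2$ to $H$, the energy surface above $Q$ becomes $S^4\times[-1,1]$. The same bounds on $E_1$ show that $\Fre$ is still zero. By theorem~\ref{thm:many} there are now dividing spheres of arbitrarily small flux.

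The restriction to kinetic-plus-potential Hamiltonians in theorem~\ref{thm:sphere} is also needed. For the magnetic saddle $H=\frac12((p_x+By)^2+p_y^2+y^2-x^2)$ with $B\neq0$ and $E>0$, the Jacobi width satisfies $2w=2\pi E$. The frequency $\omega_2$ of the bath mode solves $\omega_2^4-B^2\omega_2^2-1=0$, so $\omega_2>1$. The sphere of \cite{WW} then has the smaller flux $2\pi E/\omega_2$.

\section{Conclusions}

We have determined how far the flux of a dividing surface can be lowered by deformations of any size. For a kinetic-plus-potential system with two DOF, in a channel or an annulus, the answer is twice the Jacobi width. Dependence on the momenta brings no gain, so the configuration space theory of Pechukas and Pollak is already optimal within its topological class. When the narrowest section of a channel is unique, the flux increases strictly as soon as a sphere leaves the periodic orbit. This is a global form of the property found in \cite{WW}, and it needs no normal form, no hyperbolicity and no assumption on recrossing.

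If the best PODS is recrossed, the rate estimate can be improved only by raising the genus of the dividing surface. For three or more DOF no change of topology is necessary, and deformations approach the exact rate. The surfaces which achieve this are built from the trajectories themselves, so theorem~\ref{thm:many} describes the limit of the variational method and does not provide a cheaper algorithm. We have not determined the minimal flux for two DOF with magnetic or Coriolis forces in the presence of recrossing, or for allowed regions with holes or with more than two ends.

\end{document}
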